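# A cos 4φ sum rule for photoproduction of e⁺e⁻ in peripheral isobar collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Born-level photoproduction of di-electrons analytically in the high-energy limit and apply the solution to Ru+Ru and Zr+Zr collisions. The amplitude reduces to one Fourier transform of the Coulomb force density between the nuclei. This gives closed forms for the spectra and explains the reported deficit of the isobar ratio relative to $(44/40)^4$. We then prove a sum rule. For separated nuclei of radius $R$, the $\cos4\phi$-weighted yield at impact parameter $b$ is a known constant times $Z^4/b^2$, and nuclear structure enters only at relative order $R^4/b^4$. This holds for arbitrary deformation and proton correlations. With density-functional parameters at 70–80% centrality, the isobar ratio of this yield lies about 3% *above* $(44/40)^4$, and about 1% below it without neutron skins. As a measure of the hadronic size, it is nine times less sensitive to the charge radius than the unweighted yield.

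## I. Introduction

The electromagnetic fields of ultra-relativistic nuclei act as beams of linearly polarized quasi-real photons. Their fusion produces lepton pairs of small transverse momentum, which have been observed in peripheral and ultra-peripheral collisions [1,2].

The impact parameter dependence of this process has been formulated with external fields, photon Wigner functions and nuclear wave packets [3–7]. Li, Zhou and Zhou showed that the photon polarization generates a $\cos4\phi$ modulation [4]. They obtained it analytically at $b=0$ and numerically elsewhere. Fits to the pair spectra have been used to extract nuclear charge radii [8].

The isobars $^{96}_{44}$Ru and $^{96}_{40}$Zr allow a comparison at equal mass number [9]. Lin et al. [10] computed the spectra for spherical nuclei with densities from density functional theory (DFT). They found Ru/Zr ratios a few percent below $(44/40)^4$, proposed this as a probe of nuclear structure, and left deformation open. Luo et al. [11] included quadrupole deformation numerically in the yields integrated over transverse momentum, and found that it changes the ratio by less than 1%. In both works the ratio mixes the size of the charge distribution with the hadronic size, which fixes $b$ at a given centrality.

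In this paper we separate the two sizes. Our main result is the sum rule (12) for the $\cos4\phi$-weighted yield, together with its closed form (15) for spherical nuclei. To our knowledge both are new. We also obtain the spectra, the effect of every surface multipole on the unweighted yield, and an explicit inversion of the isobar ratios. All our numbers are evaluations of analytic formulas.

Section II derives the amplitude and fixes the parameters. Section III gives the spectra and Sec. IV the sum rules. The isobar ratios follow in Sec. V, and Sec. VI concludes.

*Notational convention.* Transverse vectors are written as complex numbers, $z=x+iy$, and $\bar\partial=(\partial_x+i\partial_y)/2$. The pair has mass $M$ and transverse momentum $\mathbf P$, with length $P$ and azimuth $\psi$. Half the difference of the lepton transverse momenta is $\mathbf K$, and $\phi$ is the angle between $\mathbf P$ and $\mathbf K$. The charge centroids of the nuclei lie at $0$ and $b>0$.

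## II. Theoretical method and setup

We start from Eqs. (2)–(4) of Ref. [4], which give the Born yield at leading power in $P/K$ for massless leptons:

$$
\frac{dN}{d^2P\,d^2K\,dy_1dy_2}=\frac{2Z^4\alpha^4}{\pi^4M^4}\frac1{(2\pi)^2}\left[\Big(\frac{M^2}{K^2}-2\Big)W_0-2W_4\cos4\phi\right],\tag{1}
$$

$$
W_{j}=\Big\langle\int d^2k_1d^2k_1'\,e^{i(\mathbf k_1-\mathbf k_1')\cdot\mathbf b}\,\Gamma_j\,\mathcal F_1(k_1)\mathcal F_1^*(k_1')\mathcal F_2(k_2)\mathcal F_2^*(k_2')\Big\rangle .
$$

Here $\mathbf k_2=\mathbf P-\mathbf k_1$, $\mathbf k_2'=\mathbf P-\mathbf k_1'$ and $\mathcal F_i=F_i/(|k|^2+\kappa_i^2)$. The $F_i$ are charge form factors, and $\kappa_i$ is the photon energy divided by the beam Lorentz factor.

Let $\theta$ be the sum of the azimuths of $k_1,k_2$ measured from $\mathbf P$, and define $\theta'$ likewise. The polarization factors of Ref. [4] are $|k_1k_2k_1'k_2'|$ times $\cos(\theta-\theta')$ and $2\cos\theta\cos\theta'-\cos(\theta-\theta')=\cos(\theta+\theta')$. Hence

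$$
\Gamma_0={\rm Re}(\bar k_1\bar k_2k_1'k_2'),\qquad \Gamma_4={\rm Re}(e^{4i\psi}\bar k_1\bar k_2\bar k_1'\bar k_2').
$$

We apply Eq. (1) event by event, with the form factors of frozen charge configurations. The bracket averages over $\psi$ and over the configurations. The two nuclei are drawn independently from an ensemble invariant under rotations about the beam direction. As in Ref. [10], centrality classes are intervals of $b$.

We take the high-energy limit $\kappa_ib\to0$ and compute the first correction in Sec. V. Let $\rho_i$ be the bounded transverse charge density of nucleus $i$, normalized to one. Define

$$
E_i(z)=\int\frac{d^2w\,\rho_i(w)}{z-w},\qquad T=E_1E_2,\qquad A(\mathbf P)=\int d^2z\,e^{-i\mathbf P\cdot\mathbf z}\,T(z).
$$

The Fourier transform of $1/z$ is $-2\pi i\bar k/|k|^2$, so the convolution theorem gives

$$
W_0=\langle|A(\mathbf P)|^2\rangle,\qquad W_4={\rm Re}\langle e^{4i\psi}A(\mathbf P)A(-\mathbf P)\rangle .\tag{2}
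$$

It is known that only this helicity-two combination of the fields contributes [5,6]. It can be simplified further. Since $\bar\partial(1/z)=\pi\delta^2(z)$, we have $\bar\partial T=\pi f$, and therefore

$$
A(\mathbf P)=\frac{2\pi\,\tilde f(\mathbf P)}{iPe^{i\psi}},\qquad f=\rho_1E_2+\rho_2E_1 .\tag{3}
$$

The function $f$ is the complex conjugate of the mutual Coulomb force density, and $\int f=0$ by Newton's third law. Equation (3) holds for all shapes and all $b$.

The integrated yields are governed by $L_j=\int d^2P\,W_j/(2\pi)^2$. In a window of $K,y_1,y_2$,

$$
N_0=\int dN\propto Z^4L_0,\qquad N_4=-2\int\cos4\phi\,dN\propto Z^4L_4,\tag{4}
$$

with purely kinematic coefficients fixed by Eq. (1). We define the reduced isobar ratios $\mathcal R_j=(40/44)^4N_j^{\rm Ru}/N_j^{\rm Zr}$.

For numerical values we use the Woods–Saxon charge densities of Ref. [10]. Up to exponentially small terms, their transverse moments $m_k=\langle r^{2k}\rangle$ are

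$$
m_1=\tfrac2{15}(3R_c^2+7\pi^2d_c^2),\qquad m_2=\tfrac8{105}(3R_c^4+18\pi^2d_c^2R_c^2+31\pi^4d_c^4).
$$

We match these two moments with a profile supported on $r<R$:

$$
\rho=\frac n{\pi R^2}\Big(1-\frac{r^2}{R^2}\Big)^{n-1},\qquad m_k=\frac{k!\,R^{2k}}{(n+1)\cdots(n+k)} .\tag{5}
$$

Table I lists the parameters. The general results below do not use this profile.

**Table I.** Parameters in powers of fm. The $b^2$ values are the midpoints of the 70–80% class of Ref. [10]. In case (a) centrality is defined by the DFT mass density. In case (b) it is defined by the charge density, which removes the neutron skins.

| | $R_c$ | $d_c$ | $m_1$ | $m_2$ | $n$ | $R^2$ | $b^2$ (a) | $b^2$ (b) |
|---|---|---|---|---|---|---|---|---|
| Ru | 5.083 | 0.477 | 12.431 | 244.1 | 2.756 | 46.69 | 104.54 | 102.90 |
| Zr | 4.977 | 0.492 | 12.138 | 234.9 | 2.930 | 47.70 | 108.84 | 102.00 |

## III. Transverse momentum and azimuthal angle distributions

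Consider identical spherical nuclei whose charge lies within a radius $R<b$. Let $Q_i=1-h_i$ be the fraction of charge $i$ that is closer to its centre, in the transverse plane, than the point $z$. Gauss's law gives $T=Q_1Q_2/[z(z-b)]$, which we split as

$$
T=T_s+\delta T,\qquad T_s=\frac{Q_1+Q_2-1}{z(z-b)},\qquad \delta T=\frac{h_1h_2}{z(z-b)} .\tag{6}
$$

The term $\delta T$ is a product of two density tails and vanishes for $b\ge2R$. The source of $T_s$ is $f_s=\rho_1/(z-b)+\rho_2/z$.

Expand each denominator about the centre of the density that multiplies it. With $x=Pb$ this gives

$$
b\tilde f_s=e^{-ix\cos\psi}g(ie^{i\psi})-g(-ie^{i\psi}),\qquad g(\zeta)=\sum_{j\ge0}g_j\zeta^j,
$$

$$
g_j=\int d^2r\,\rho\,\Big(\frac rb\Big)^jJ_j(Pr)=\Big(\frac Pb\Big)^j\Big(-\frac1P\frac d{dP}\Big)^jF(P).
$$

The $\psi$ average of $e^{-ix\cos\psi}(ie^{i\psi})^k$ is $J_k(x)$. Equations (2) and (3) then give

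$$
W_0=\frac{8\pi^2}{x^2}\Big[\sum_jg_j^2-\sum_{j,k}(-1)^kg_jg_kJ_{j-k}(x)\Big],\qquad
W_4=\frac{8\pi^2}{x^2}\sum_{j,k}g_jg_kJ_{j+k+2}(x).\tag{7}
$$

These spectra are exact for $b\ge2R$, for any radial profile.

At small $P$, meaning $\kappa_i\ll P\ll1/b$, we have $g_0\to1$ and $g_1\to Pm_1/2b$. Therefore

$$
W_0\to2\pi^2(1-2\mu+2\mu^2),\qquad W_4\to\pi^2,\qquad \mu=m_1/b^2 .\tag{8}
$$

The first expression decreases for $\mu<1/2$. The low-$P$ yield ratio thus lies below $(44/40)^4$ precisely when $m_1/b^2$ is larger in Ru than in Zr.

With Table I, the reduced ratio of $dN/dP$ is 0.986 in case (a) and 0.997 in case (b). For $d\sigma/dP$ one multiplies by the ratio of geometric areas, which gives 0.947 and 1.005. This is the pattern found numerically at 40–80% centrality in Ref. [10].

## IV. Sum rules and nuclear deformation

We now allow arbitrary configurations. From $\int_0^\infty J_2(t)\,dt/t=1/2$ we have

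$$
\int\frac{d^2P}{P^2}\,e^{2i\psi}e^{-i\mathbf P\cdot\mathbf z}=-\pi\frac z{\bar z}.\tag{9}
$$

The integrals truncated at large $P$ are uniformly bounded, so the $P$ integration commutes with the integrations over $f$. Equations (2) and (3) become

$$
L_4=-\pi\,{\rm Re}\Big\langle\int d^2z\,d^2w\,f(z)f(w)\frac{z-w}{\bar z-\bar w}\Big\rangle ,\tag{10}
$$

$$
L_0=-2\pi\Big\langle\int d^2z\,d^2w\,f(z)\overline{f(w)}\,\ln|z-w|\Big\rangle .\tag{11}
$$

In Eq. (11) the infrared constant drops out because $\int f=0$. Both equations hold for all $b$.

*The $\cos4\phi$ sum rule.* Suppose every configuration lies within a distance $R$ of its charge centroid, and $b>2R$. Then

$$
\boxed{\,L_4=\frac{2\pi}{b^2}\left[1-\frac{2(m_1^2-q)}{b^4}+O\Big(\frac{R^6}{b^6}\Big)\right]\,}\tag{12}
$$

where $q=\langle|\int d^2u\,\rho\,u^2|^2\rangle$ is the mean squared transverse quadrupole moment. No other assumption is made on shapes or correlations.

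To prove this, denote points of nucleus 1 by $u,u'$ and points of nucleus 2 by $b+v,b+v'$. The part of Eq. (10) with both points in nucleus 1 has the integrand

$$
\rho_1(u)\rho_1(u')\,E_2(u)E_2(u')\,\frac{u-u'}{\bar u-\bar u'} .
$$

The field $E_2$ is holomorphic on $|u|\le R$, so $E_2(u)E_2(u')$ is a convergent series in $u^ju'^k$ with $j,k\ge0$. Rotating nucleus 1 by an angle $\chi$ multiplies the corresponding term by $e^{i(j+k+2)\chi}$. Every term therefore averages to zero. The same argument applies to nucleus 2.

Only the interference between the nuclei remains. Set

$$
D=b+v-u,\quad D'=b+v'-u',\quad D_1=b+v'-u,\quad D_2=b+v-u' .
$$

From now on the bracket also averages $u,u',v,v'$ over the charge of each configuration. Writing out $E_1,E_2$ and using $DD'=D_1D_2+(u-u')(v-v')$, we obtain the exact formula

$$
\frac{L_4}{2\pi}={\rm Re}\Big\langle\frac D{\bar DD_1D_2}\Big\rangle=\Big\langle\frac1{\bar DD'}\Big\rangle+{\rm Re}\Big\langle\frac{(u-u')(v-v')}{\bar DD'D_1D_2}\Big\rangle .\tag{13}
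$$

Each denominator has a convergent expansion of the type

$$
\frac1{\bar D}=\sum_{j,k\ge0}\binom{j+k}j\frac{\bar u^j(-\bar v)^k}{b^{j+k+1}} .\tag{14}
$$

For each pair of configurations, the first term of Eq. (13) equals $|\int\rho_2E_1|^2$, the square of the total Coulomb force. The dipole moments about the centroids vanish. Products of different multipoles vanish under the rotational average. This term is therefore $b^{-2}+2qb^{-6}+O(R^6b^{-8})$.

In the second term, all factors except $1/\bar D$ are holomorphic, and the numerator has degree one in each nucleus. Rotational invariance then requires $j,k\ge1$ in Eq. (14), with equal holomorphic degrees. The lowest contribution is

$$
-\frac2{b^6}\langle(u-u')\bar u\rangle\langle(v-v')\bar v\rangle=-\frac{2m_1^2}{b^6},
$$

and the next is $O(R^6b^{-8})$. This proves Eq. (12).

The $\cos4\phi$ yield thus measures the squared Rutherford momentum transfer between the nuclei, up to the small second term. Newton's shell theorem is the reason the radius drops out.

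*Spherical nuclei.* Here the mean value property allows us to set $u'=v'=0$ in Eq. (13). The second term becomes $\langle uv/[b(b-u)(b+v)\bar D]\rangle$. Matching powers with Eq. (14) gives

$$
\frac{L_4}{2\pi}=\frac1{b^2}-\sum_{j,k\ge1}\binom{j+k}j\frac{m_jm_k}{b^{2(j+k+1)}}
=\Big\langle\frac1{b^2-|u|^2}+\frac1{b^2-|v|^2}-\frac1{b^2-|u|^2-|v|^2}\Big\rangle .\tag{15}
$$

As a check, for point charges Eq. (7) integrates to $(4\pi/b^2)\int J_2\,dx/x=2\pi/b^2$.

*The unweighted yield.* For $b\gg R$ we have $f\simeq(\rho_2-\rho_1)/b$, and the first-order corrections average to zero. Equation (11) gives

$$
L_0=\frac{2\pi}{b^2}\Big[\ln\frac{b^2}{a_0^2}+O\Big(\frac{R^2}{b^2}\Big)\Big],\qquad \ln a_0=\langle\ln|u-u'|\rangle .\tag{16}
$$

Unlike $L_4$, this depends on the two-body charge density already at leading order. At fixed mean density, fluctuations $\delta F$ of the form factor add $2\int_0^\infty\langle|\delta F|^2\rangle\,dk/k$ to the square bracket.

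For small deformations $\beta_l$ of a sharp sphere of radius $R_0$, one has $\langle|\delta F|^2\rangle=\sum_l9\beta_l^2j_l^2(kR_0)/4\pi$. Since $\int_0^\infty j_l^2\,dt/t=1/[2l(l+1)]$, the addition is

$$
\sum_{l\ge2}\frac{9\beta_l^2}{4\pi\,l(l+1)} .\tag{17}
$$

For spherical nuclei and $b>R$, Parseval's theorem gives $L_0=\int d^2z\,Q_1^2Q_2^2/|z(z-b)|^2$. Let $a$ be the larger of two transverse radii drawn independently from $\rho$. Then $H=1-Q^2$ is the probability that $a>r$. Write $Q_1^2Q_2^2=1-H_1-H_2+H_1H_2$ and remove discs of radius $\epsilon\to0$ about both centres.

The substitution $\zeta=z/(z-b)$ turns the first term into $(2\pi/b^2)\ln(b^2/\epsilon^2)$. The angular average of $|z-b|^{-2}$ is $1/(b^2-r^2)$, so each $H_i$ term gives $-(\pi/b^2)\langle\ln\{a^2b^2/[\epsilon^2(b^2-a^2)]\}\rangle$. The sum is

$$
L_0=\frac{2\pi}{b^2}\Big\langle\ln\Big(\frac{b^2}{a^2}-1\Big)\Big\rangle+\int\frac{d^2z\,H_1H_2}{|z(z-b)|^2}.\tag{18}
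$$

The first term is an average of hard-disc luminosities of the kind studied in Ref. [12]. The second vanishes for $b\ge2R$.

## V. Charge and centrality dependence

A centrality $c$ corresponds to $\pi b^2\simeq c\,\sigma_{\rm in}$, where $\sigma_{\rm in}$ is the inelastic nucleus–nucleus cross section. The leading term of Eq. (12) then gives

$$
\int_{c_1}^{c_2}d^2b\,L_4=2\pi^2\ln\frac{c_2}{c_1},\qquad \mathcal R_4=\frac{\sigma_{\rm in}^{\rm Zr}}{\sigma_{\rm in}^{\rm Ru}} .\tag{19}
$$

At this order the weighted cross section scales as $Z^4$ with no nuclear parameter, and the weighted yield measures the hadronic size alone.

Table II includes the finite-size terms, using Eq. (15) and the first term of Eq. (18). For the profile (5), the distribution of $a$ is twice that of $r$ with index $n$, minus that with index $2n$. In particular $\langle\ln a^2\rangle=\ln R^2-2\mathsf H_n+\mathsf H_{2n}$, where $\mathsf H_n$ is the harmonic number.

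For example, for Ru in case (a), expanding in $1/b^2$ gives

$$
b^2L_0/2\pi=1.9571-0.1692-0.0183-0.0030-\dots=1.766,
$$

$$
b^2L_4/2\pi=1-0.0283-0.0159-0.0079-0.0040-0.0020-\dots=0.939 .
$$

**Table II.** Results at the midpoint of the 70–80% class, for $\kappa_i=0$ and without overlap remainders.

| Case | $b^2L_0/2\pi$ (Ru, Zr) | $b^2L_4/2\pi$ (Ru, Zr) | $\mathcal R_0$ | $\mathcal R_4$ |
|---|---|---|---|---|
| (a) DFT | 1.766, 1.845 | 0.939, 0.950 | 0.997 | **1.030** |
| (b) no skins | 1.746, 1.766 | 0.936, 0.938 | 0.980 | **0.989** |

The yields of Ref. [10] correspond to $\mathcal R_0=0.995$, $0.990$ and $0.984$ at 70–80%, 60–70% and 40–60%. The first term of Eq. (18) gives $0.997$, $0.990$ and $0.972$. In the last class the overlap is no longer small. Agreement beyond a few parts in $10^3$ is not significant, because that calculation includes finite $\kappa_i$ and experimental cuts.

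Table II also shows that the neutron skins *raise* the per-event ratio $\mathcal R_0$. Its deficit comes from the larger charge radius of Ru, and the two effects nearly cancel. In $\mathcal R_4$ the skins dominate.

*Inversion.* Let $\Delta$ denote the Ru minus Zr difference, and let $r_c$ be the rms charge radius. Differentiating Eqs. (15) and (18) at fixed profile shape, and averaging over the two nuclei, gives

$$
\ln\mathcal R_0\simeq-0.66\,\Delta\ln b-1.34\,\Delta\ln r_c,\qquad
\ln\mathcal R_4\simeq-1.64\,\Delta\ln b-0.36\,\Delta\ln r_c .\tag{20}
$$

An error in $\Delta\ln r_c$ enters the inferred $\Delta\ln b$ with a factor 2.0 for $\mathcal R_0$, but only 0.22 for $\mathcal R_4$. Together the two ratios determine both sizes:

$$
\Delta\ln b\simeq0.18\ln\mathcal R_0-0.68\ln\mathcal R_4,\qquad
\Delta\ln r_c\simeq-0.84\ln\mathcal R_0+0.34\ln\mathcal R_4 .\tag{21}
$$

*Deformation.* Flow data suggest $\beta_2\simeq0.16$ for Ru and $\beta_3\simeq0.20$ for Zr [13]. For a sharp surface, $q=2\beta_2^2r_c^4/3\pi$ at lowest order. The $q$ term in Eq. (12) is then below $4\times10^{-4}$. The octupole moment enters only at relative order $b^{-6}$. Independent proton positions give $q\simeq m_2/Z$, a correction of $10^{-3}$.

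Equation (17) raises $L_0$ by about 0.17% in Ru and 0.13% in Zr. This extends the smallness of the effect on the ratio, found in Ref. [11], to the octupole. That work also reports changes of about 5% in the individual yields. It compares at fixed Woods–Saxon parameters and selects on participant number, and we have not reproduced that comparison.

*Overlap of the tails.* The parameters of Table I satisfy $2R^2<b^2<4R^2$, so Eq. (15) has a remainder. For $f_s$, the same-nucleus terms of Eq. (10) still vanish. With $s=u-v$, the interference term is $2\pi\langle(b-s)/[(b-u)(b+v)(b-\bar s)]\rangle$.

Average it over $(u,v)\to\zeta(u,v)$ with $|\zeta|=1$. The only pole that can lie inside the unit circle is $\zeta=\bar s/b$, so the result is

$$
2\pi\langle\Theta(b-|s|)\,X\rangle,\qquad X=\frac{b^2-|s|^2}{(b^2-u\bar s)(b^2+v\bar s)} .
$$

Both $\langle X\rangle$ and the last expression in Eq. (15) are analytic for $b^2>2R^2$. They agree at large $b$, and hence throughout this range. Thus

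$$
L_4=L_4^{\rm Eq.(15)}-2\pi\langle\Theta(|s|-b)X\rangle+\eta,\qquad|\eta|\le\|\delta T\|\big(2\sqrt{L_0}+\|\delta T\|\big).\tag{22}
$$

The bound uses the $L^2$ norm and follows from the Cauchy–Schwarz inequality applied to Eq. (2).

In the overlap region $|z(z-b)|\ge R(b-R)$. For the profile (5), the inequality of arithmetic and geometric means gives $h_1h_2\le(\tau-|z-b/2|^2/R^2)^{2n}$, with $\tau=1-b^2/4R^2$. Therefore

$$
\int\frac{d^2z\,(h_1h_2)^j}{|z(z-b)|^2}\le\frac{\pi\,\tau^{2nj+1}}{(2nj+1)(b-R)^2}.
$$

Taking $j=1$ and using $H\le2h$, the last term of Eq. (18) is below 1% of $L_0$ for every entry of Table II. Taking $j=2$ gives $|\eta|<0.015L_4$.

Approximating the smooth factors by their values at the centre of the overlap region gives about $+0.4\%$ and $-0.3\%$ for the two remainders of Eq. (22) in Ru. These last two figures are estimates. They suggest an effect on $\mathcal R_4$ of at most a few parts in $10^3$.

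*Finite photon energy.* We compute this correction for point charges at zero pair rapidity, where $\kappa_1=\kappa_2=\kappa$. Then $T=T_0\,\varepsilon_1\varepsilon_2$, with $T_0=1/[z(z-b)]$, $r_1=|z|$, $r_2=|z-b|$ and

$$
\varepsilon_i=\kappa r_iK_1(\kappa r_i)=1+\tfrac12\kappa^2r_i^2\,\ell(r_i)+\dots,\qquad \ell(r)=\ln\frac{\kappa r}2+\gamma_E-\frac12 .
$$

Multiplying the Fourier transform of $T_0$ by $e^{4i\psi}$ produces the transform of

$$
V=\frac1b\Big[\frac z{\bar z^2}-\frac{z-b}{(\bar z-b)^2}\Big].
$$

The part of $L_4$ linear in $T-T_0$ is therefore $2\int V(T-T_0)$. We split the plane at a radius $\Lambda$ with $b\ll\Lambda\ll1/\kappa$.

Inside, the part quadratic in $T-T_0$ is of higher order, and

$$
VT_0|z|^2=\frac1b\Big[\frac z{\bar z(z-b)}-\frac{\bar z}{(\bar z-b)^2}\Big].
$$

The angular average of this expression is $\Theta(r-b)/r^2+\delta(r-b)/2b$. The delta function follows on writing $(\bar z-b)^{-2}=-\bar\partial(\bar z-b)^{-1}$ and integrating by parts. The two nuclei together contribute

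$$
2\pi\kappa^2\big[\ell(\Lambda)^2-\ell(b)^2+\ell(b)\big].
$$

Outside we may set $b=0$. Then $T$ is $z^{-2}$ times a real radial function, for which $W_4=W_0$. The linear and quadratic parts add up to $2\pi\kappa^2\int_{\kappa\Lambda}^\infty(tK_1^4-t^{-3})\,dt$. We use

$$
\frac d{dt}\Big[\frac{t^2}2(K_1^2-K_0^2)^2\Big]=t(K_0^4-K_1^4),\qquad\int_0^\infty tK_0^4\,dt=\frac78\zeta(3),
$$

where the second relation is a known Bessel moment [14]. The outer contribution becomes $2\pi\kappa^2[-\ell(\Lambda)^2-\frac14+\frac78\zeta(3)]$. The dependence on $\Lambda$ cancels, leaving

$$
L_4=\frac{2\pi}{b^2}\Big\{1-\kappa^2b^2\Big[\Big(\ln\frac{\kappa b}2+\gamma_E-1\Big)^2-\frac78\zeta(3)\Big]+o(\kappa^2b^2)\Big\}.\tag{23}
$$

At $\sqrt{s_{NN}}=200$ GeV and $M=0.55$ GeV, $\kappa\simeq2.6$ MeV. The factor in braces is then 0.844 for Ru and 0.840 for Zr in case (a). Applying this point-charge factor to Table II gives $\mathcal R_4\simeq1.035$ in case (a) and $0.988$ in case (b).

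## VI. Conclusion

We have reduced the high-energy Born amplitude for di-electron photoproduction to the Fourier transform of the Coulomb force density. The low-momentum deficit of the isobar ratio found in Ref. [10] follows analytically and is controlled by $m_1/b^2$.

For separated nuclei, the $\cos4\phi$-weighted yield obeys the sum rule (12), whatever the deformation and proton correlations. For the DFT densities at 70–80% centrality, its isobar ratio exceeds $(44/40)^4$ by about 3%. The deviation changes sign if the neutron skins are removed. Combined with the unweighted ratio, it determines the hadronic and charge sizes separately.

The sum rule assumes an event selection that is independent of nuclear orientation. A multiplicity selection changes the orientation weights by a relative amount of order $(R/b)\beta/\sqrt{4\pi}$. We expect a resulting bias of order $(R/b)\beta^2/4\pi\sim10^{-3}$, but have not computed it. Soft-photon radiation, medium effects and power corrections in $P/K$ are also omitted.

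A measurement should cover the whole coherent peak in $P$. It should also cut on $K$, since single-lepton momentum cuts generate azimuthal harmonics of their own. The advantage of $N_4$ lies in its reduced model dependence, and it needs large samples: with a modulation amplitude near 0.4, a 1% determination of $\mathcal R_4$ requires about $2.5\times10^5$ pairs per system.
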